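\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hom}[1]{\#\mathrm{Hom}(#1)}
\newcommand{\SHom}[1]{\#\mathrm{SHom}(#1)}
\newcommand{\Comp}[1]{\#\mathrm{Comp}(#1)}
\newcommand{\Ret}[1]{\#\mathrm{Ret}(#1)}
\newcommand{\Ext}[1]{\#\mathrm{Ext}(#1)}
\newcommand{\bis}{\#\mathrm{BIS}}
\newcommand{\sat}{\#\mathrm{SAT}}
\newcommand{\leap}{\le_{\mathrm{AP}}}
\newcommand{\eqap}{\equiv_{\mathrm{AP}}}

\title{The Complexity of Approximately Counting Surjective Homomorphisms and Compactions to Square-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph homomorphism is surjective if its image contains every vertex of the target graph~$H$. It is a compaction if the image also contains every non-loop edge. Focke, Goldberg and \v{Z}ivn\'y classified the complexity of counting these maps exactly. For approximate counting, they showed that all non-trivial connected targets are $\bis$-hard, which leaves open which targets are NP-hard. We answer this question for every square-free graph~$H$, with or without loops. Each of the two problems has an FPRAS, is $\bis$-equivalent or is $\sat$-equivalent, according to an explicit criterion. The criterion is the one that governs retractions. Thus, on square-free graphs, Winkler's conjecture on the equivalence of compaction and retraction holds for approximate counting, although it fails there for exact counting. Our main tool applies to all graphs~$H$. It turns the requirement of surjectivity into the ability to pin vertices.
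\end{abstract}

\section{Introduction}

A homomorphism from a graph~$G$ to a graph~$H$ maps $V(G)$ to $V(H)$ in such a way that edges are sent to edges. For fixed~$H$, Hell and Ne\v{s}et\v{r}il~\cite{HN} determined the complexity of deciding whether a homomorphism exists, and Dyer and Greenhill~\cite{DG} determined the complexity of counting homomorphisms.

There are three standard ways to insist that all of~$H$ is used. A \emph{surjective} homomorphism must cover every vertex of~$H$. A \emph{compaction} must also cover every non-loop edge. A \emph{retraction} must fix a given copy of~$H$ inside~$G$. Retractions are the easiest of these to work with, since a reduction can prescribe, or \emph{pin}, the images of vertices. Surjectivity says that some vertex has a given image, but it does not say which. A recurring question is whether this makes a difference to the complexity. Winkler conjectured that the decision problems for compactions and retractions are equivalent; see the survey~\cite{BKM}.

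Focke, Goldberg and \v{Z}ivn\'y~\cite{FGZ} classified all three exact counting problems. They found that the counting analogue of Winkler's conjecture is false unless $\mathrm{FP}=\#\mathrm{P}$, even when $H$ is a reflexive triangle. They also began the study of approximation. For connected~$H$, they showed that the three problems are either efficiently approximable or at least as hard as $\bis$, the problem of counting independent sets in a bipartite graph. This does not determine their complexity, because $\bis$ is not believed to be NP-hard to approximate.

For retractions, the same authors went on to give a full classification, first for targets of girth at least~$5$ \cite{FGZret} and then for all square-free targets~\cite{FGZsf}. Their algorithmic results carry over to surjective homomorphisms and compactions. Their hardness results rely on pinning, and do not carry over.

In this paper we classify the approximate counting of surjective homomorphisms and of compactions for all square-free targets (Theorem~\ref{thm:main}). The classification agrees with the one for retractions. We do not use the hardness results of~\cite{FGZret,FGZsf}, so we also obtain a new, short proof of them.

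We do not obtain a classification for all graphs~$H$. That problem remains open, even for retractions, as does the complexity of $\bis$ itself.

\subsection{Notation and Theorem Statements}

Graphs are finite and undirected, and they may have loops. A graph is \emph{reflexive} if all of its vertices are looped and \emph{irreflexive} if none of them is. We write $\Gamma(v)$ for the set of neighbours of~$v$, which contains~$v$ if and only if $v$ is looped. We set $\deg(v)=|\Gamma(v)|$ and $\Gamma[v]=\Gamma(v)\cup\{v\}$. A \emph{leaf} is an unlooped vertex of degree~$1$. A \emph{square} is a cycle, not necessarily induced, on four distinct vertices. We consider the following problems for a fixed graph~$H$.

\medskip
\noindent\begin{tabular}{p{0.47\textwidth}p{0.47\textwidth}}
\textbf{Name:} $\SHom{H}$. & \textbf{Name:} $\Comp{H}$.\\
\textbf{Input:} An irreflexive graph $G$. & \textbf{Input:} An irreflexive graph $G$.\\
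\textbf{Output:} The number of surjective homomorphisms from $G$ to $H$. & \textbf{Output:} The number of compactions from $G$ to $H$.
\end{tabular}
\medskip

The problem $\Hom{H}$ asks for the number of all homomorphisms. Three classes of connected graphs appear in the classification. The third is called $\mathcal{H}_{\mathrm{BIS}}$ in~\cite{FGZsf}.
\begin{itemize}
\item A connected graph is \emph{trivial} if it is a reflexive clique or an irreflexive complete bipartite graph. This includes graphs with one vertex.
\item A \emph{caterpillar} is an irreflexive tree which consists of a path with leaves attached to it.
\item A \emph{clique chain} is built from reflexive cliques $K_0,\dots,K_m$, where $m\ge1$ and each clique has at least two vertices. Consecutive cliques $K_{i-1}$ and $K_i$ share exactly one vertex~$p_i$, and non-consecutive cliques are disjoint. At most $(|K_{i-1}|-1)(|K_i|-1)$ leaves are attached to each~$p_i$.
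\end{itemize}
In our main theorem, equivalence is with respect to approximation-preserving reductions.

\newcommand{\ThmMain}{Let $H$ be a square-free graph.
\begin{enumerate}
\item[(i)] If every component of $H$ is trivial, then $\SHom{H}$ and $\Comp{H}$ have an FPRAS.
\item[(ii)] Otherwise, if every component of $H$ is trivial, a caterpillar or a clique chain, then $\SHom{H}$ and $\Comp{H}$ are $\bis$-equivalent.
\item[(iii)] Otherwise, $\SHom{H}$ and $\Comp{H}$ are $\sat$-equivalent.
\end{enumerate}}
\begin{thm}\label{thm:main}
\ThmMain
\end{thm}

\subsection{Reductions and Retractions}

In the problem $\Ret{H}$, the input is an irreflexive graph in which some vertices are pinned to vertices of~$H$. The output is the number of homomorphisms that respect the pins. We write $\leap$ for approximation-preserving reducibility and $\eqap$ for the corresponding equivalence. The following results are known.

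\begin{thm}[\cite{FGZret}]\label{thm:toRet}
For every graph $H$, we have $\SHom{H}\leap\Ret{H}$ and $\Comp{H}\leap\Ret{H}$.
\end{thm}

\begin{thm}[\cite{FGZ,FGZsf}]\label{thm:RetEasy}
Let $H$ be a square-free graph. If every component of $H$ is trivial, then $\Ret{H}$ is in $\mathrm{FP}$. If every component is trivial, a caterpillar or a clique chain, then $\Ret{H}\leap\bis$.
\end{thm}

Every problem in $\#\mathrm{P}$ reduces to $\sat$. Hence Theorems~\ref{thm:main}, \ref{thm:toRet} and~\ref{thm:RetEasy} give the approximate counting version of Winkler's conjecture for square-free graphs, and extend it to surjective homomorphisms.

\begin{cor}
For every square-free graph $H$,
\[\SHom{H}\eqap\Comp{H}\eqap\Ret{H}.\]
\end{cor}

One should not expect to add $\Hom{H}$ to this list. Let $J_q$ be the tree obtained by subdividing each edge of a star with $q\ge3$ leaves. Goldberg and Jerrum~\cite{GJ} showed that $\Hom{J_q}$ is equivalent to approximating the partition function of the ferromagnetic $q$-state Potts model. By Theorem~\ref{thm:main}, $\SHom{J_q}$ is $\sat$-equivalent. So surjectivity strictly increases the complexity, unless the Potts problem is itself $\sat$-equivalent.

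\subsection{Related Work}

Some cases of Theorem~\ref{thm:main}(iii) follow from the NP-completeness of decision problems. Examples are compaction to reflexive and irreflexive cycles~\cite{V1,V2}, and surjective homomorphism to trees whose looped vertices induce a disconnected graph~\cite{GPS}. Other cases follow from the hardness of $\Hom{H}$. These include the Widom--Rowlinson model with at least four particles~\cite{DGGJ} and the irreflexive $6$-cycle. The latter is covered by the recent result of Galanis, Guo, He, \v{S}tefankovi\v{c} and Vigoda on colourings of bipartite graphs~\cite{GGHSV}. For recent progress on $\bis$, see Liu and Yin~\cite{LY}.

Several of our gadgets are variants of known ones. Reductions from multiterminal cuts, as in Lemma~\ref{lem:three}, are used in~\cite{GJ,FGZret,FGZsf}. Isolating a dominant type of homomorphism by means of a large gadget is a standard technique; see~\cite{DGGJ,Kelk}. The neighbourhood of a looped vertex is analysed in~\cite{FGZsf} with the help of pinning. Lemma~\ref{lem:loop} finds the same boundary without pinning. In particular, it covers the three-particle Widom--Rowlinson model, which was left open in~\cite{DGGJ}.

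\section{Preliminaries}

We refer to~\cite{DGGJ} for the definitions of an FPRAS and of an AP-reduction. We call a counting problem \emph{hard} if, for every constant~$C$, approximating it within a factor of~$C$ is NP-hard under polynomial-time Turing reductions. Since $\sat$ has an FPRAS relative to an NP oracle, it AP-reduces to every hard problem; see~\cite{DGGJ}. We also use the following two theorems.

\begin{thm}[Hell, Ne\v{s}et\v{r}il~\cite{HN}]\label{thm:HN}
If $H$ is irreflexive and not bipartite, then it is NP-complete to decide whether a connected graph has a homomorphism to~$H$.
\end{thm}

\begin{thm}[Galanis, Goldberg, Jerrum~\cite{GGJ}]\label{thm:GGJ}
If $H$ is connected and not trivial, then $\bis\leap\Hom{H}$.
\end{thm}

A set $S$ \emph{dominates} $H$ if the sets $\Gamma[s]$ with $s\in S$ cover $V(H)$. The subgraph induced by~$S$ is $H[S]$. A map between graphs is \emph{non-expansive} if it sends adjacent vertices to adjacent or equal vertices. The independence number of a graph~$F$ is $\alpha(F)$. We mostly use square-freeness in the following form: two distinct vertices have at most one common neighbour that differs from both of them.

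\section{Pinning by Surjectivity}\label{sec:pin}

In this section $H$ is an arbitrary graph. We restrict attention to inputs in which every vertex is close to a fixed set of vertices, called anchors. A surjective homomorphism then has to spread the anchors over~$H$. We show that one of the possible placements of the anchors can be singled out.

\begin{defn}
A \emph{frame} is an irreflexive graph~$R$ together with an integer \emph{radius} $r(a)\ge1$ for each $a\in V(R)$. The vertices of~$R$ are \emph{anchors}. An \emph{$R$-graph} is an irreflexive graph which contains $R$ as a subgraph, and in which every vertex is within distance $r(a)$ of some anchor~$a$.
\end{defn}

Given $R$-graphs $I$ and $I'$, let $I+I'$ be the $R$-graph obtained from disjoint copies by identifying corresponding anchors. Let $tI$ be the sum of $t$ copies of~$I$. For a homomorphism $e\colon R\to H$, let $Z_e(I)$ be the number of homomorphisms from $I$ to~$H$ that extend~$e$. Then $Z_e(I+I')=Z_e(I)Z_e(I')$. Each such~$e$ defines a problem.

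\begin{description}
\item[Name.] $\Ext{e}$.\vspace{-1ex}
\item[Input.] An $R$-graph $I$ with $Z_e(I)>0$.\vspace{-1ex}
\item[Output.] $Z_e(I)$.
\end{description}

For the rest of the paper, $\Pi(H)$ is one of the problems $\SHom{H}$ and $\Comp{H}$. A homomorphism is \emph{good} if it is of the kind that $\Pi$ counts. Thus, compactions are good and good homomorphisms are surjective.

\begin{lem}\label{lem:select}
Suppose that some $R$-graph has a good homomorphism to~$H$. Then there is a homomorphism $e\colon R\to H$ which extends to a good homomorphism from some $R$-graph, and which satisfies $\Ext{e}\leap\Pi(H)$.
\end{lem}
\begin{proof}
For an $R$-graph $B$ we define three sets of homomorphisms from $R$ to~$H$.
\begin{itemize}
\item $A(B)$ consists of those $f$ with $Z_f(B)>0$.
\item $F(B)$ consists of those $f$ that extend to a good homomorphism from~$B$.
\item $M(B)$ consists of those $f\in F(B)$ that maximise $Z_f(B)$ over $F(B)$.
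\end{itemize}
Among the $R$-graphs with $F(B)\neq\emptyset$, choose $B$ so that $|A(B)|$ is minimum, subject to this so that $|F(B)|$ is maximum, and subject to both so that $|M(B)|$ is minimum. Fix $e\in M(B)$ and let $z=Z_e(B)$.

Let $I$ be an input to $\Ext{e}$. Choose a positive integer $t=O(|V(I)|)$ with $(z-1)^t|V(H)|^{|V(I)|}<z^t$, and let $G=tB+I$. A homomorphism from~$G$ is good if its restriction to one copy of~$B$ is good. Hence $e\in F(G)$. Since $A(G)\subseteq A(B)$, the choice of $B$ gives $A(G)=A(B)$. It follows that $F(B)\subseteq F(G)$, and so $F(G)=F(B)$. For $f\in F(B)\setminus M(B)$ we have
\[Z_f(G)\le (z-1)^t|V(H)|^{|V(I)|}<z^t\le Z_e(G).\]
Thus $M(G)\subseteq M(B)$, and so $M(G)=M(B)$. In particular, $e\in M(G)$.

Let $N$ be the number of good homomorphisms from $G$ to~$H$. Then
\[z^{t-1}Z_e(I)\le N\le |F(B)|\,z^tZ_e(I).\]
The lower bound counts extensions of~$e$ that are good on the first copy of~$B$. The upper bound uses $e\in M(G)$. So one oracle call determines $Z_e(I)$ within a factor~$C$ that does not depend on~$I$. To obtain relative error~$\varepsilon$, we apply this to $jI$ with $j=O(\varepsilon^{-1}\log C)$ and take the $j$th root.
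\end{proof}

The next theorem allows us to work with one component at a time.

\begin{thm}\label{thm:pin}
Let $H'$ be a component of a graph~$H$. Let $R$ be a connected frame such that some $R$-graph has a compaction to~$H'$. Then there is a homomorphism $e\colon R\to H'$ which extends to a surjective homomorphism from some $R$-graph to~$H'$, and which satisfies $\Ext{e}\leap\Pi(H)$.
\end{thm}
\begin{proof}
Let $\mathcal{A}$ be the set of components of~$H$ to which some $R$-graph has a good homomorphism. Then $H'\in\mathcal{A}$. Let the frame $R^*$ consist of $|\mathcal{A}|$ copies of~$R$, together with a copy of each component outside~$\mathcal{A}$, with its loops deleted and with radii~$1$. Lemma~\ref{lem:select} applies to~$R^*$. It gives a map~$e^*$, and a good homomorphism $h$ from an $R^*$-graph~$I$ that extends~$e^*$.

Every component of~$I$ contains an anchor, and $R^*$ has as many components as~$H$. Since $h$ is surjective, each component of~$I$ contains exactly one component of~$R^*$, and $h$ induces a bijection between the components of $I$ and those of~$H$. On each component, $h$ is good. The components of~$I$ that contain copies of~$R$ are $R$-graphs, so they are mapped to members of~$\mathcal{A}$. There are $|\mathcal{A}|$ of them, so one is mapped onto~$H'$. Let $e$ be the restriction of~$e^*$ to the corresponding copy of~$R$. Adding the other components of~$R^*$ to an input reduces $\Ext{e}$ to $\Ext{e^*}$.
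\end{proof}

\section{Square-Free Targets}

We first describe the frame that we use for most targets. We then treat the $\bis$-equivalent cases. The last subsection contains the NP-hardness results and the proof of Theorem~\ref{thm:main}.

\subsection{The Trunk}\label{sec:trunk}

In this subsection $H$ is connected, square-free and not trivial. A vertex is \emph{peripheral} if it is a leaf, or if it is looped and its neighbourhood is a reflexive clique. The \emph{trunk}~$T$ is the set of all other vertices.

\begin{obs}\label{obs:per}
Let $x$ be a peripheral vertex. Then $\Gamma[x]\subseteq\Gamma[y]$ for every neighbour $y$ of~$x$, and $x$ has a neighbour in~$T$.
\end{obs}
\begin{proof}
The inclusion is immediate from the definition. If all neighbours~$y$ of~$x$ are peripheral, then they all satisfy $\Gamma[y]=\Gamma[x]$. Then $V(H)=\Gamma[x]$, and $H$ is a reflexive clique or an irreflexive edge.
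\end{proof}

In particular, no inner vertex of an induced path is peripheral. So $H[T]$ is connected, and distances in $H[T]$ are the same as in~$H$. Moreover, any map which fixes $T$ and sends each peripheral vertex to one of its neighbours is non-expansive. If $H$ has a loop, then so does $H[T]$, since all neighbours of a looped peripheral vertex are looped.

The \emph{trunk frame}~$R$ is defined as follows, with all radii equal to~$1$. If $H$ is irreflexive, then $R=H[T]$. Otherwise, we choose a looped vertex $z\in T$. We add to $H[T]$ three \emph{twins} of~$z$, which are adjacent to each other and to all of $\Gamma(z)\cap T$. We then delete all loops. Adding the peripheral vertices and their non-loop edges to~$R$ gives an $R$-graph with a compaction to~$H$. So Theorem~\ref{thm:pin} applies.

\begin{lem}\label{lem:P}
Let $R$ be the trunk frame, and suppose that $e\colon R\to H$ extends to a surjective homomorphism from an $R$-graph. Let $S=e(V(R))$ and $P=S\cap T$. Then $P$ dominates~$H$, the graph $H[P]$ is connected, and there is a non-expansive map from $R$ onto $H[P]$. If $H$ has a looped vertex, then so does~$P$.
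\end{lem}
\begin{proof}
The graph $H[S]$ is connected, and $S$ dominates~$H$ because all radii are~$1$. If $H$ has a loop, then $R$ contains a clique on four vertices. As $H$ is square-free, two of them have the same image, and this image is looped.

Suppose that $P$ is empty. By Observation~\ref{obs:per}, the sets $\Gamma[s]$ with $s\in S$ are all equal, so they equal $V(H)$. If $H$ has a loop, then some $s\in S$ is looped and $H$ is a reflexive clique. If not, then $H$ is an edge. Both are excluded, so $P\ne\emptyset$.

Shortest paths in $H[S]$ have no peripheral inner vertices. Hence $H[P]$ is connected, and every $s\in S\setminus P$ has a neighbour in~$P$. We move each such~$s$ to such a neighbour. By Observation~\ref{obs:per}, this is non-expansive and preserves domination. It also sends looped vertices to looped vertices.
\end{proof}

\subsection{Tractability and $\bis$-Equivalence}

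\begin{lem}\label{lem:easy}
Parts (i) and (ii) of Theorem~\ref{thm:main} hold.
\end{lem}
\begin{proof}
The upper bounds follow from Theorems~\ref{thm:toRet} and~\ref{thm:RetEasy}. For the lower bound in~(ii), let $H'$ be a non-trivial component. Apply Theorem~\ref{thm:pin} to its trunk frame, and let $P$ be as in Lemma~\ref{lem:P}. By Theorem~\ref{thm:GGJ}, it suffices to reduce $\Hom{J}$ to $\Ext{e}$ for some connected non-trivial graph~$J$.

If $H'$ is a clique chain, take a looped vertex $p\in P$ and let $J=H'[\Gamma(p)]$. This graph is not trivial, since $p$ is not peripheral. We join all vertices of the input to an anchor with image~$p$.

If $H'$ is a caterpillar, then it is not a star, so $P$ contains adjacent vertices $p$ and~$p'$. The graph $J=H'[\Gamma(p)\cup\Gamma(p')]$ is not trivial. We may assume that the input to $\Hom{J}$ is connected and bipartite. We join one side of it to an anchor with image~$p$, and the other side to an anchor with image~$p'$. There are two ways to do this, and we add the two counts.
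\end{proof}

\subsection{Hardness Results}

We begin with an outline. We cannot choose the map~$e$ in Theorem~\ref{thm:pin}, so we have to prove hardness for every possible~$e$. Lemmas~\ref{lem:three}--\ref{lem:loop} identify four configurations in the image of~$e$ that make $\Ext{e}$ hard. If none of them occurs for the trunk frame, then the set~$P$ induces a dominating path or cycle. Any further cycle that could be relevant gives a shortcut between vertices of~$P$. We show that a shortcut makes the diameter of the trunk too small for it to be mapped onto~$P$ (Lemma~\ref{lem:structure}). The only remaining targets are decorated cycles, for which we use a different frame (Lemma~\ref{lem:necklace}).

Until the proof of Theorem~\ref{thm:main}, $H$ is a connected square-free graph.

\subsubsection*{Four hard configurations}

In the next four lemmas, $R$ is any frame, $e\colon R\to H$ is a homomorphism, and $S=e(V(R))$. For each $s\in S$ we fix an anchor with image~$s$. To \emph{attach} a vertex to~$s$ is to join it to this anchor, which restricts its image to $\Gamma(s)$.

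The reductions follow a common pattern. Given an instance~$F$ of an NP-hard optimisation problem, we introduce $O(|V(F)|)$ control vertices, and a number of gadgets that is proportional to a parameter~$t$. The count is within a factor $2^{O(|V(F)|)}$ of the largest contribution of an assignment to the control vertices. If $t$ is a large enough multiple of the size of~$F$, then a constant-factor approximation determines the optimum.

\begin{lem}\label{lem:three}
$\Ext{e}$ is hard in each of the following cases.
\begin{enumerate}
\item[(a)] $H$ is irreflexive, and $S$ contains a vertex $w$ and three neighbours $y_1,y_2,y_3$ of~$w$, each of degree at least~$2$.
\item[(b)] $S$ contains a reflexive triangle $y_1,y_2,y_3$ whose vertices have degree at least~$4$.
\end{enumerate}
\end{lem}
\begin{proof}
In~(a), let $D=\Gamma(w)$ and $\kappa=1$. In~(b), let $D=\Gamma(y_1)\cap\Gamma(y_2)=\{y_1,y_2,y_3\}$ and $\kappa=3$. In both cases we can restrict a vertex to~$D$ by attaching it to vertices of~$S$. For $x,x'\in D$, square-freeness gives $|\Gamma(y_i)\cap\Gamma(x)\cap\Gamma(x')|=\kappa$, unless $x=x'=y_i$. In that case the size is $\deg(y_i)>\kappa$.

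We reduce from the problem of finding a smallest set of edges that separates three terminals from each other in a graph~$F$, which is NP-hard~\cite{DJPSY}. We identify the terminals with the anchors of $y_1,y_2,y_3$, and we restrict the other vertices of~$F$ to~$D$. We replace each edge $uv$ by new vertices: for each $i\in\{1,2,3\}$ there are $\lceil t/\ln(\deg(y_i)/\kappa)\rceil$ of them, which are adjacent to $u$ and~$v$ and attached to~$y_i$.

Up to a known factor, an assignment to $V(F)$ contributes $\exp(tj+O(|E(F)|))$, where $j$ is the number of edges whose ends are both mapped to the same~$y_i$. Replacing images outside $\{y_1,y_2,y_3\}$ by~$y_1$ does not decrease~$j$. So the maximum of~$j$ is $|E(F)|$ minus the size of a smallest separating set.
\end{proof}

\begin{lem}\label{lem:mixed}
Suppose that $S$ contains a looped vertex~$c$ and an unlooped vertex~$b$ with $\Gamma(b)\cap\Gamma(c)=\{c\}$ and $\deg(b)\ge2$. Then $\Ext{e}$ is hard.
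\end{lem}
\begin{proof}
Given a graph~$F$, attach all of its vertices to~$c$. For each $v\in V(F)$, add $t$ vertices that are adjacent to~$v$ and attached to~$b$. Every $x\in\Gamma(c)\setminus\{b\}$ satisfies $\Gamma(x)\cap\Gamma(b)=\{c\}$. So a homomorphism from $F$ that maps $j$ vertices to~$b$ contributes $\deg(b)^{tj}$. The preimage of~$b$ is independent. Every independent set arises in this way, by mapping the other vertices to~$c$. Hence we can compute $\alpha(F)$.
\end{proof}

The third configuration is a cycle of which about half is pinned. Let $p_0,\dots,p_k$ be a path in $H[S]$ with $k\ge2$, such that $p_{i-1}$ and $p_{i+1}$ are non-adjacent for all $0<i<k$. Let
\[A=\Gamma(p_0)\cap\Gamma[p_1]\qquad\text{and}\qquad B=\Gamma(p_k)\cap\Gamma[p_{k-1}].\]
We call the path \emph{clean} in two situations. In the first, $H$ is irreflexive and bipartite, so $A=\{p_1\}$ and $B=\{p_{k-1}\}$. In the second, all $p_i$ are looped, and $A$ and~$B$ are reflexive cliques. A walk $p_0,y_1,\dots,y_{L-1},p_k$ is \emph{inner} if $y_1\in A$ and $y_{L-1}\in B$. It is \emph{outer} if $y_1\notin A$ and $y_{L-1}\notin B$. Otherwise it is \emph{mixed}.

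\begin{lem}\label{lem:cycle}
Let $p_0,\dots,p_k$ be a clean path and let $L\ge3$. Suppose that there are inner and outer walks of length~$L$, but no mixed ones. Suppose also that the radii of the anchors of $p_0$ and $p_k$ add up to at least $L-1$. Then $\Ext{e}$ is hard.
\end{lem}
\begin{proof}
We reduce from the maximum cut problem on a graph~$F$. Each $v\in V(F)$ is represented by a path of control vertices. In the irreflexive case this is $x_1,\dots,x_{k-1}$, with $x_i$ attached to~$p_i$. In the looped case it is $x_1,\dots,x_k$, with $x_i$ attached to $p_{i-1}$ and~$p_i$. We say that $v$ is \emph{left} if its first control vertex is mapped to~$p_0$, and \emph{right} if its last control vertex is mapped to~$p_k$.

Each of these is possible, by laying the control path along the start or the end of $p_0,\dots,p_k$. They cannot both hold. Indeed, if $x_i$ is mapped to $p_{i-1}$, then $x_{i+1}$ is mapped into $\Gamma(p_{i-1})\cap\Gamma(p_{i+1})=\{p_i\}$.

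For each ordered pair $(u,v)$ of adjacent vertices of~$F$, we add $t$ paths $y_1,\dots,y_{L-1}$. The vertex $y_1$ is attached to~$p_0$ and is adjacent to the first control vertex of~$u$. The vertex $y_{L-1}$ is attached to~$p_k$ and is adjacent to the last control vertex of~$v$. By the assumption on the radii, the result is an $R$-graph.

If $u$ is left, then $y_1$ is only restricted to $\Gamma(p_0)$. Otherwise, by square-freeness, it is restricted to exactly~$A$. The same holds for $y_{L-1}$, with ``right'', $\Gamma(p_k)$ and~$B$. Let $a$ and $b$ be the numbers of inner and outer walks. Each added path has $a+b$ extensions if $u$ is left and $v$ is right, and it has $a$ extensions otherwise. So the largest contribution is $a^{2t|E(F)|}(1+b/a)^{tj}$, where $j$ is the size of a maximum cut.
\end{proof}

The last configuration is the neighbourhood of a single looped vertex. Here we cannot assume that any other vertex is pinned.

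\begin{lem}\label{lem:loop}
Let $c\in S$ be looped and let $J=H[\Gamma(c)]$. Then $\Hom{J}$ and $\Ext{e}$ are hard unless one of the following holds.
\begin{enumerate}
\item[(a)] $J$ is a reflexive clique.
\item[(b)] $J-c$ is the disjoint union of two reflexive cliques, of sizes $a\ge1$ and $b\ge1$, and at most $ab$ unlooped isolated vertices.
\end{enumerate}
\end{lem}
\begin{proof}
Attaching all vertices of an input to~$c$ reduces $\Hom{J}$ to $\Ext{e}$. So we assume that (a) and~(b) fail, and we show that $\Hom{J}$ is hard. In this proof, degrees and neighbourhoods are taken in~$J$, and $n=|V(J)|\ge2$. Every component of $J-c$ has at most two vertices, since a path on three vertices would form a square with~$c$.

For the first two cases we use the following quantity. For an irreflexive graph~$G$, let $W(G)$ be the maximum of $\prod_v|U_v|$ over all families of sets $U_v\subseteq V(J)$ containing~$c$ such that, for each edge $uv$ of~$G$, all of $U_u$ is adjacent to all of~$U_v$. Replace each vertex of~$G$ by $t$ independent copies. The number of homomorphisms from the new graph to~$J$ lies between $W(G)^t$ and $2^{n|V(G)|}W(G)^t$. So it suffices to encode $\alpha(F)$ as an exponent in $W(G)$. Given a family, let $X=\{v:|U_v|\ge2\}$. The \emph{join} of several graphs is their disjoint union together with all edges between different graphs.

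\medskip\noindent\textbf{Case 1. $J-c$ has no loops.}
Let $G$ be the join of two copies of~$F$, so $\alpha(G)=\alpha(F)$. Let $\gamma=\max(n,4)$ if $J-c$ has an edge, and let $\gamma=n$ otherwise. We claim that $W(G)=\gamma^{\alpha(F)}$.

An isolated vertex of $G[X]$ contributes a factor of at most~$n$. Any other component $Y$ of $G[X]$ has $|U_v|=2$ throughout, and it maps to an edge of $J-c$. So it is bipartite, and it contributes $2^{|V(Y)|}\le4^{\alpha(Y)}$. This proves the upper bound. The value $n^{\alpha(F)}$ is attained by using $V(J)$ on a maximum independent set. If $xx'$ is an edge of $J-c$, then $4^{\alpha(F)}$ is attained by using $\{c,x\}$ and $\{c,x'\}$ on maximum independent sets of the two copies.

\medskip\noindent\textbf{Case 2. $J-c$ has a two-vertex component with one loop, but none with two loops.}
Let $G$ be the join of $n$ copies of~$F$. We claim that $W(G)=2^{|V(G)|}(3/2)^{\alpha(F)}$. This value is attained by using the component in the case assumption, with its looped vertex everywhere and its unlooped vertex on a maximum independent set. If $X$ lies in one copy of~$F$, then the product is at most $n^{|V(F)|}\le2^{|V(G)|}$. Otherwise, all sets $U_v\setminus\{c\}$ lie in a single component of $J-c$. Then $|U_v|\le3$ for all~$v$. The sets of size~$3$ share an unlooped vertex, so they occur on an independent set. This proves the claim.

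\medskip\noindent\textbf{Case 3. Neither of the previous cases holds.}
Then $J-c$ has a reflexive component. Let $K$ consist of~$c$ and a largest reflexive component, and let $k=|K|\in\{2,3\}$. Every reflexive clique of size~$k$ in~$J$ is the image of~$K$ under an automorphism. The set $O=V(J)\setminus K$ is non-empty, since (a) fails.

We can restrict any chosen vertices of an input~$G$ to~$K$, by joining them to a new clique with $N$ vertices. There are $\Theta(k^N)$ ways to map this clique onto a copy of~$K$, and each of these restricts its neighbours to that copy. There are $O(N^2(k-1)^N)$ other ways to map it. The restricted count is at least~$1$, so the other ways are negligible when $N$ is a large multiple of $|V(G)|$.

Consider two adjacent vertices, each of which is the root of its own copy of a fixed tree. Let $w(x)>0$ be the number of homomorphisms from the tree to~$J$ that map the root to~$x$, and extend $w$ additively to sets. Let $E$ be the sum of $w(x)w(y)$ over ordered pairs $(x,y)$ of adjacent vertices of~$O$, including loops. We say that a root is in state~$1$ if it is restricted to~$K$, and in state~$0$ if it is unrestricted. The numbers of homomorphisms from this gadget, by states, are
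\[M_{11}=w(K)^2,\quad M_{01}=M_{10}=w(K)^2+w(c)w(O),\quad M_{00}=w(K)^2+2w(c)w(O)+E.\]

\noindent\textbf{Claim: The tree can be chosen so that $M_{00}M_{11}<M_{01}^2$.}

\smallskip\noindent\textbf{Proof of the claim:} The inequality is equivalent to
\begin{equation}\label{eq:anti}
w(K)^2E<w(c)^2w(O)^2.
\end{equation}
Let $\eta=w(K\setminus\{c\})/w(c)$ and $\delta=1-E/w(O)^2$. Then \eqref{eq:anti} says that $(1+\eta)^2(1-\delta)<1$, which holds if $\delta>2\eta$. Let $d$ be the largest degree of a vertex of~$O$.

First suppose that $O$ contains non-adjacent vertices $x$ and~$y$, possibly equal, with $\deg(x)=d$ and $\deg(y)\ge2$. Take a star with $j$ leaves, rooted at its centre, so that $w=\deg^j$. Then $\delta\ge(2/d)^j/n^2$ and $\eta\le2(k/n)^j$. We have $k,d\in\{2,3\}$ and $n\ge k+d-1$, so $kd<2n$. Thus $\delta>2\eta$ for large~$j$.

Otherwise, $J[O]$ consists of $\beta\ge0$ unlooped isolated vertices and at most one further component, and that component is not an irreflexive edge. Suppose that it is reflexive of size~$b$, where $b=0$ if it is absent. Since (a) and~(b) fail, $\beta>(k-1)b$. With the one-vertex tree, \eqref{eq:anti} reads $k^2b^2<(b+\beta)^2$, which is true.

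It remains to consider a component with a looped vertex~$u$ and an unlooped vertex~$v$. As we are not in Case~2, we have $k=3$ and $n\ge5$. Take the tree in which the root has $j$ children, each of which has $i$ children. Then $w=g^j$, where $g(x)=\sum_{y\in\Gamma(x)}\deg(y)^i$. For $x\in K\setminus\{c\}$ we have
\[g(c)=n^i+3\cdot3^i+2^i+\beta,\quad g(x)=n^i+2\cdot3^i,\quad g(u)=n^i+3^i+2^i,\quad g(v)=n^i+3^i.\]
The other vertices of~$O$ have $g=n^i$. For large~$i$,
\[\Bigl(\frac{g(v)}{g(u)}\Bigr)^2\ge1-\frac{2\cdot2^i}{n^i}>1-\frac{3^i}{2n^i}\ge\frac{g(x)}{g(c)}.\]
Since $v$ is not adjacent to itself, $\delta\ge(g(v)/g(u))^{2j}/n^2$. Also $\eta=2(g(x)/g(c))^j$. Thus $\delta>2\eta$ for large~$j$. \textbf{(End of the proof of the claim.)}

\smallskip
We now reduce from the maximum cut problem on a graph~$F$. Each $v\in V(F)$ is represented by an independent set~$A_v$ of $s_v$ vertices, all restricted to~$K$. We say that $v$ is in state~$0$ if all of $A_v$ is mapped to~$c$. The other $k^{s_v}-1$ assignments form state~$1$. A vertex that is joined to all of~$A_v$ is unrestricted in state~$0$, and is restricted to~$K$ in state~$1$. For each edge $uv$ we add $t$ copies of the gadget, with one root joined to~$A_u$ and the other joined to~$A_v$.

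Write $M_{\sigma\sigma'}=\sqrt{M_{\sigma\sigma}M_{\sigma'\sigma'}}\,\theta^{|\sigma-\sigma'|}$, where $\theta>1$ by the claim. Note that $M_{00}\ge M_{11}$. So we can choose $s_v\ge1$ such that $k^{s_v}-1$ is within a factor $2k$ of $(M_{00}/M_{11})^{t\deg_F(v)/2}$. A choice of states that cuts $j$ edges then contributes $M_{00}^{t|E(F)|}\theta^{tj}$, up to a factor $2^{O(|V(F)|)}$. For large~$t$ this determines the size of a maximum cut.
\end{proof}

\subsubsection*{Finding a hard configuration}

\begin{defn}
A \emph{necklace} is a square-free graph of one of the following two forms, where $C$ is a cycle of length at least~$5$.
\begin{itemize}
\item $C$ is irreflexive and of even length, and all other vertices are leaves attached to~$C$.
\item $C$ is reflexive. Every other vertex is a leaf attached to~$C$, or is a looped vertex whose other neighbours are two consecutive vertices of~$C$.
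\end{itemize}
In both forms, $C$ has no chords.
\end{defn}

\begin{lem}\label{lem:structure}
Suppose that $H$ is not trivial, and that it has a loop or is bipartite. Let $R$ be its trunk frame, and suppose that $e\colon R\to H$ extends to a surjective homomorphism from an $R$-graph. Then $\Ext{e}$ is hard, or $H$ is a caterpillar, a clique chain or a necklace.
\end{lem}
\begin{proof}
Assume that none of Lemmas~\ref{lem:three}--\ref{lem:loop} gives hardness. Let $P$ be as in Lemma~\ref{lem:P}, let $\ell=|P|$, and let $f$ be a non-expansive map from $R$ onto $H[P]$.

\medskip\noindent\textbf{Claim 1: Apart from loops, $H[P]$ is a path or a cycle of length at least~$5$. If $H$ has a loop, then every $c\in P$ is looped and satisfies Lemma~\ref{lem:loop}(b).}

\smallskip
If $H$ is irreflexive, then no vertex of~$P$ has three neighbours in~$P$, by Lemma~\ref{lem:three}(a). The claim follows, as $H$ is bipartite and square-free.

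Suppose that $H$ has a loop, so that $P$ has one too. A looped vertex $c\in P$ is not peripheral, so it satisfies Lemma~\ref{lem:loop}(b). Hence every unlooped neighbour $b$ of~$c$ has $\Gamma(b)\cap\Gamma(c)=\{c\}$, and $b\notin P$ by Lemma~\ref{lem:mixed}. As $H[P]$ is connected, it is reflexive. It has no triangle, by Lemma~\ref{lem:three}(b). The looped neighbours of~$c$ lie in two cliques, so $c$ has at most two other neighbours in~$P$. This proves Claim~1.

\smallskip
In particular, every path of length $2$ or~$3$ in $H[P]$ is clean. An \emph{ear} is a path of length $2$ or~$3$ whose inner vertices lie outside~$P$, and whose ends lie in~$P$ at distance at least~$2$ in $H[P]$. This distance is its \emph{span}.

\medskip\noindent\textbf{Claim 2: Every vertex of $T\setminus P$ lies on an ear. If there are no ears, then $H$ is a caterpillar, a clique chain or a necklace.}

\smallskip
Suppose that $x\notin P$ lies on no ear, and let $p\in P$ be a neighbour of~$x$. Any other neighbour of~$x$ in~$P$ is adjacent to~$p$. Let $x'\ne x$ be a neighbour of~$x$ outside~$P$, and let $p'\in P$ be a neighbour of~$x'$. If $p'\ne p$, then $p,x,x',p'$ is an ear or closes a square. So $p'=p$, and therefore $\Gamma(x)\subseteq\Gamma[p]$. If $H$ is irreflexive, then $x$ is a leaf. Otherwise, by Claim~1, $x$ is a leaf or $\Gamma(x)$ is one of the two maximal reflexive cliques that contain~$p$. In all cases $x$ is peripheral. If there are no ears, then this describes every vertex outside~$P$. Together with Claim~1, it shows that $H$ is a caterpillar or a clique chain if $H[P]$ is a path, and a necklace if $H[P]$ is a cycle. This proves Claim~2.

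\medskip\noindent\textbf{Claim 3: The span of every ear is larger than its length.}

\smallskip
An ear of length~$2$ and span~$2$ would close a square. So we have to exclude ears of length~$3$ and span $2$ or~$3$. We use Lemma~\ref{lem:cycle} with $L=3$, where the condition on the radii always holds. All walks in this argument have length~$3$.

Suppose that $H$ is irreflexive. By parity, such an ear joins the ends of a path $p_0,p_1,p_2,p_3$ in $H[P]$. The path is an inner walk and the ear is an outer walk. A mixed walk would give a second common neighbour of $p_0$ and~$p_2$, or of $p_1$ and~$p_3$. So Lemma~\ref{lem:cycle} applies, contrary to our assumption.

Now suppose that $H[P]$ is reflexive, and consider a path $p_0,p_1,p_2$ in it. The walk $p_0,p_1,p_1,p_2$ is inner. Suppose that $p_0,y,y',p_2$ is mixed, say with $y\notin\Gamma(p_1)$ and $y'\in\Gamma(p_1)$. Then the non-adjacent vertices $y$ and $p_1$ have distinct common neighbours $p_0$ and~$y'$, which gives a square. So there are no mixed walks. By our assumption, all walks are therefore inner. An ear $p_0,y,y',p_2$ would then close the square $p_0,y,y',p_1$. Hence no ear has span~$2$.

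Next consider a path $p_0,p_1,p_2,p_3$ in $H[P]$, which is itself an inner walk. Suppose that $p_0,y,y',p_3$ is mixed, say with $y\notin\Gamma(p_1)$ and $y'\in\Gamma(p_2)$. Then $p_0,y,y',p_2$ is not inner for $p_0,p_1,p_2$, which we have just excluded. So again all walks are inner. An ear $p_0,y,y',p_3$ would then give the ear $p_1,y,y',p_3$ of span~$2$. This proves Claim~3.

\medskip
By Claim~2, it remains to derive a contradiction from the existence of an ear. We will show that $R$ has diameter at least $\ell-1$, and that any two vertices of~$T$ are at distance at most $\ell-2$ in~$H$. These statements are incompatible, since $H[T]$ has the same distances as~$H$, and adding twins does not increase a non-zero diameter.

\medskip\noindent\textbf{Case 1. $H[P]$ is a path.}
Since $f$ is non-expansive and onto, $R$ has diameter at least $\ell-1$.

Any two vertices of~$P$ are at distance at most $\ell-2$, because an ear shortens the route between the two ends. Let $x\in T\setminus P$ lie on an ear of length~$\lambda$ and span $\sigma>\lambda$, and let $p\in P$. If $p$ lies between the ends of the ear, then its distance from~$x$ is at most $\lfloor(\lambda+\sigma)/2\rfloor\le\sigma-1$. Otherwise it is at most $(\lambda-1)+(\ell-1-\sigma)\le\ell-3$. So $x$ is within distance $\ell-2$ of each vertex of~$P$. If $\sigma\le\ell-2$, then $x$ is within distance $\ell-3$ of each vertex of~$P$, and hence within distance $\ell-2$ of each vertex of~$H$. Finally, two vertices on ears of span $\ell-1$ lie on a common closed walk of length at most $2(\ell-2)$.

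\medskip\noindent\textbf{Case 2. $H[P]$ is a cycle.}
By Claim~3, an ear forms a cycle of length less than~$\ell$ with each of the two arcs between its ends. So every vertex of $T\setminus P$ is within distance $(\ell-1)/2$ of each vertex of~$P$. Hence any two vertices of~$T$ are at distance at most $(\ell+1)/2\le\ell-2$.

Extend $f$ to the peripheral vertices by giving each of them the value of a neighbour in~$T$. The extension is non-expansive. The \emph{winding number} of a closed walk is the signed number of times that its image under~$f$ goes around $H[P]$. It is~$0$ for closed walks of length less than~$\ell$. We show that it is always~$0$.

The cycle $H[P]$ is the sum of two shorter cycles through an ear. So every closed walk in $H[P]$ has winding number~$0$. For $x\notin P$ choose a neighbour $\pi(x)\in P$, and for $x\in P$ let $\pi(x)=x$. For an edge $xy$ of~$H$, close the route $\pi(x),x,y,\pi(y)$ by a shortest path in $H[P]$. If this path has length at most~$1$, then the closed walk has length at most~$4$. Otherwise the route is an ear. In both cases the closed walk is shorter than~$\ell$. Thus every closed walk in~$H$ has the same winding number as a closed walk in $H[P]$, which is~$0$. Replacing a twin by the vertex~$z$ changes a closed walk in~$R$ by a closed walk of length at most~$4$. So all closed walks in~$R$ have winding number~$0$.

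It follows that $f$ lifts to a non-expansive map from $R$ to the path on~$\mathbb{Z}$. The lift takes every residue modulo~$\ell$, so $R$ has diameter at least $\ell-1$.
\end{proof}

For a necklace, the paths used in Lemma~\ref{lem:cycle} need not stay next to the anchors. We therefore use fewer anchors and larger radii, balanced so that there is no slack.

\begin{lem}\label{lem:necklace}
Let $H$ be a necklace. There is a connected frame~$R$ such that some $R$-graph has a compaction to~$H$, and such that $\Ext{e}$ is hard whenever $e\colon R\to H$ extends to a surjective homomorphism from an $R$-graph.
\end{lem}
\begin{proof}
Let $\ell$ be the length of~$C$, let $k=\lfloor\ell/2\rfloor$ and let $L=\ell-k\ge3$. An \emph{arc} is a set of consecutive vertices of~$C$. Let $m$ be the least size of an arc whose neighbourhoods $\Gamma(c)$ cover $V(H)$. Then $\ell-2\le m\le\ell$, so $m\ge k+1$. Write $m-k-1=r_0+r_1$ with non-negative integers $r_0,r_1$ that differ by at most~$1$. Let $R$ be a path $a_0,\dots,a_k$ with $r(a_0)=r_0+1$ and $r(a_k)=r_1+1$, and with all other radii equal to~$1$.

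Extend $R$ by $r_0$ and $r_1$ vertices at its two ends, and map the resulting path onto an optimal arc. Add a copy of~$H$ without its loops, and join each of its vertices to a path vertex whose image is a neighbour of it. This gives an $R$-graph with a compaction to~$H$.

Now let $h$ be a surjective homomorphism from an $R$-graph~$I$ that extends~$e$.

\medskip\noindent\textbf{Claim: $e(a_0),\dots,e(a_k)$ is a path in~$C$.}

\smallskip\noindent\textbf{Proof of the claim:} Let $\rho\colon V(H)\to V(C)$ be any map that fixes $V(C)$ and satisfies $\Gamma(x)\subseteq\Gamma(\rho(x))$ for all~$x$. Such maps exist, and they are homomorphisms. Let $X$ consist of the anchors, the vertices within distance $r_0$ of~$a_0$, and the vertices within distance $r_1$ of~$a_k$. Then $I[X]$ is connected, and every vertex of~$I$ has a neighbour in~$X$. So $\rho(h(X))$ is an arc whose neighbourhoods cover $V(H)$, and it has at least $m$ vertices.

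Lift the walk $\rho(e(a_0)),\dots,\rho(e(a_k))$ to integers $\phi_0,\dots,\phi_k$. Then $\rho(h(X))$ is contained in the reduction modulo~$\ell$ of
\[\{\phi_0,\dots,\phi_k\}\cup[\phi_0-r_0,\phi_0+r_0]\cup[\phi_k-r_1,\phi_k+r_1].\]
Suppose that $\phi_0,\dots,\phi_k$ is not strictly monotone. Then any two $\phi_i$ differ by at most $k-1$. Since $|r_0-r_1|\le k-1$, the displayed set has diameter at most $k-1+r_0+r_1=m-2$, which is a contradiction. So, for every choice of~$\rho$, the vertices $\rho(e(a_i))$ are distinct and form a path.

Suppose that $x=e(a_i)$ is not on~$C$. If $C$ is reflexive, choose an index $j$ with $|i-j|=1$. If $C$ is irreflexive, then $k\ge3$, and we choose $j$ with $|i-j|=2$. In both cases $\Gamma(x)\subseteq\Gamma(e(a_j))$. So we can choose $\rho$ with $\rho(x)=\rho(e(a_j))$, which is a contradiction. \textbf{(End of the proof of the claim.)}

\smallskip
Let $p_i=e(a_i)$. This path is clean, and $r(a_0)+r(a_k)=m-k+1\ge L-1$. The other side of~$C$ is an outer walk of length~$L$. The path itself, with one loop inserted if $\ell$ is odd, is an inner walk of length~$L$. Finally, consider a walk from $\Gamma(p_0)\setminus A$ to~$B$. If it visits~$p_0$, then it has length at least $1+(k-1)\ge L-1$. If not, then it must reach $p_k$ along the other side of~$C$, so again it has length at least $L-1$. The same holds with the two ends exchanged. Hence there is no mixed walk of length~$L$, and Lemma~\ref{lem:cycle} applies.
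\end{proof}

We can now complete the proof of the main theorem.

{\renewcommand{\thethm}{\ref{thm:main}}
\begin{thm}
\ThmMain
\end{thm}
\addtocounter{thm}{-1}}
\begin{proof}
Parts (i) and (ii) are Lemma~\ref{lem:easy}. For~(iii), note that $\Pi(H)$ is in $\#\mathrm{P}$, so $\Pi(H)\leap\sat$. Let $H'$ be a component of~$H$ that is not trivial, not a caterpillar and not a clique chain.

Case 1: $H'$ is a necklace. Theorem~\ref{thm:pin}, applied to the frame of Lemma~\ref{lem:necklace}, gives a hard problem $\Ext{e}$ with $\Ext{e}\leap\Pi(H)$.

Case 2: $H'$ is not a necklace, and it has a loop or is bipartite. We argue in the same way, using the trunk frame and Lemma~\ref{lem:structure}.

Case 3: $H'$ is irreflexive and not bipartite. Given a connected irreflexive graph~$G$, form $G'$ by connecting $G$ to a copy of~$H'$ by a long path, and by adding a long pendant path. The lengths depend only on~$H$. Let $\mathcal{A}$ be the set of components of~$H$ to which $H'$ has a homomorphism. Let $G''$ consist of $|\mathcal{A}|$ copies of~$G'$, together with a loop-free copy of each component of~$H$ outside~$\mathcal{A}$.

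Suppose that $G$ has a homomorphism to~$H'$. Then so does~$G'$, since $H'$ has walks of every sufficiently large length between any two vertices. Hence $G'$ maps to every member of~$\mathcal{A}$, and the pendant path can traverse all edges of that member. So $G''$ has a compaction to~$H$. Conversely, a surjective homomorphism from $G''$ to~$H$ induces a bijection between components. The copies of~$G'$ must be mapped to members of~$\mathcal{A}$, so one of them is mapped to~$H'$. By Theorem~\ref{thm:HN}, it is NP-hard to decide whether the value of $\Pi(H)$ is zero.

In all cases, $\sat\leap\Pi(H)$.
\end{proof}

\end{document}
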